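\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rN}{\mathrm{N}}
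\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\cPrism}{\widehat{\mathbf{\Delta}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

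\begin{document}
\title{A direct proof of the logarithmic Gysin sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park proved that motivic, Kummer \'etale, Hodge, Hochschild, and prismatic cohomology theories of log schemes have Gysin sequences along regular immersions. We give a proof that uses neither the smooth case of the theorem nor log cdh descent. Their place is taken by proper base change for ordinary schemes and by the cohomology of line bundles on projective space.
\end{abstract}
\maketitle

\section{Introduction}

Let $Z\to X$ be a closed immersion of smooth schemes over a base.
For an $\A^1$-invariant Nisnevich sheaf $\E$, the purity theorem of Morel-Voevodsky \cite[\S 3, Theorem 2.23]{MV} identifies the fiber of $\E(X)\to \E(X-Z)$ with the value of $\E$ on the Thom space of the normal bundle $\rN_Z X$.
This fails without smoothness, and it fails without $\A^1$-invariance.

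\

Log geometry addresses both failures.
One replaces $X-Z$ by $(\Bl_Z X,E)$, the blow-up with the Deligne-Faltings log structure of its exceptional divisor, and one replaces $\A^1$ by $\square:=(\P^1,\infty)$.
The deformation space
\[
\rD_Z X:=\Bl_{Z\times \{0\}}(X\times \square)-\Bl_{Z\times\{0\}}(X\times \{0\})
\]
is strict over $\square$ and contains $Z\times\square$.
Its fibers over $1$ and $0$ are $X$ and $\rN_Z X$.

\begin{df}[{\cite[Definition 1.1]{Par}}]
A presheaf $\E$ of spectra or complexes on fs log schemes \emph{admits logarithmic Gysin sequences} if, for each regular closed immersion of schemes $Z\to X$, it carries both squares of
\begin{equation}
\label{gys}
\begin{tikzcd}
(\Bl_Z X,E)\ar[d]\ar[r]&
(\Bl_{Z\times \square}(\rD_Z X),E)\ar[d]&
(\Bl_Z(\rN_Z X),E)\ar[d]\ar[l]
\\
X\ar[r]&
\rD_Z X&
\rN_Z X\ar[l]
\end{tikzcd}
\end{equation}
to cartesian squares.
Here $E$ always stands for the exceptional divisor.
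Writing $\E(\Th(\rN_Z X))$ for the fiber of the map induced by the right column, one then obtains a fiber sequence
\[
\E(\Th(\rN_Z X))\to \E(X)\to \E(\Bl_Z X,E).
\]
\end{df}

Our aim is a simpler proof of the following result.

\begin{thm}[Park {\cite[Theorem 1.2]{Par}}]
\label{main}
Each of the following theories admits logarithmic Gysin sequences:
\begin{enumerate}
\item[\textup{(1)}] $\hom_{\SH(X)}(\Sigma^\infty X_+,p^*\bE)$, where $\bE\in \SH(\Z)$ and $p\colon X\to \Spec(\Z)$,
\item[\textup{(2)}] $R\Gamma_{\ket}(X,\Z/n)$, where $n>1$ need not be invertible,
\item[\textup{(3)}] $R\Gamma_{\Zar}(X,\L\Omega^j_{X/S})$, where $S$ is a base scheme and $j\in \Z$,
\item[\textup{(4)}] $\HH$, $\HC^-$, and $\HP$, over any base ring,
\item[\textup{(5)}] $\THH$, $\TC^-$, $\TP$, and $\TC$,
\item[\textup{(6)}] $R\Gamma_{\cPrism}(X)$ and $R\Gamma_{\syn}(X,\Z_p(d))$ for $d\in \Z$, on noetherian $X$ with log quasi-syntomic $p$-completion.
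\end{enumerate}
\end{thm}
\begin{proof}
Combine Proposition \ref{local} with Theorem \ref{motivic} for (1), Theorem \ref{kummer} for (2), Theorem \ref{hodge} for (3), Corollary \ref{hochschild} for (4) and (5), and Theorem \ref{prism} for (6).
\end{proof}

In \cite{Par}, all six cases are reduced to the smooth case, which is the purity theorem of Binda-Park-{\O}stv{\ae}r \cite[Theorem 7.5.4]{BPO} and requires the $(\P^\bullet,\P^{\bullet-1})$-invariance of each theory.
For (1) and (2), the reduction uses log cdh descent, which comes from the support property for all proper morphisms of log schemes \cite[Theorem 3.6.7]{logshriek}, \cite[\S 5.4]{Nak}.
For (3)--(6), it uses K\"unneth formulas, compatible with the HKR and BMS filtrations.

\

We use none of these results.
For (3)--(6), the point is that the forms $dx_i/x_1$ are a basis of the log differentials on the first chart of $\Bl_0\A^r$.
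Hence $\Omega^j(\log E)$ is a sum of copies of $\cO(jE)$, and (3) comes down to the cohomology of $\cO(m)$ on projective space.
The cases (4)--(6) follow from (3) by d\'evissage.
For (1) and (2), we excise the complement of $Z$ by proper base change on the \emph{underlying schemes}.
What remains is a locally trivial family over $\square$, and one Mayer-Vietoris square finishes the proof.
From the logarithmic literature we quote only foundational properties of the theories, each stated where it is needed.
The most substantial is the localization theorem for $\SH$, on which the original proof also depends.

\

Several ingredients have earlier sources.
Base change from the origin in $\A^r$ and excision to the exceptional divisor both appear in \cite{Par}.
The d\'evissage to the cotangent complex is the method of Bhatt-Morrow-Scholze \cite{BMS}, used for log schemes in \cite{BLPO2}, \cite{BPO2}, and \cite{BLMP}.
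Direct images of log forms under a smooth blow-up are familiar in Hodge theory, see e.g.\ \cite[\S 7]{MP}.
The statement of Proposition \ref{support} is essentially due to Park \cite[Theorems 4.31, 4.32]{logA1}; compare the last axiom of \cite[Definition 2.1.1]{logshriek}.
Since it carries the weight of (1), we prove it in full.
For other recent work on residue sequences and Gysin maps, see \cite{Lun} and \cite{Tan}.

\subsection*{Notation and conventions}

We follow \cite{Ogu} for log geometry, and log structures are Zariski.
Tensor products of complexes are derived.

\

\begin{tabular}{l|l}
$\ul{Y}$, $\ul{f}$ & the underlying scheme, the underlying morphism
\\
$\A_Q$ & $\Spec(\Z[Q])$ with the log structure given by the monoid $Q$
\\
$\lSm/S$ & the category of fs log schemes log smooth over $S$
\\
$Y_e$, $Y^\circ$ & the parts of $Y\to \square$ lying over $e\in\{0,1\}$ and over $\A^1$
\end{tabular}

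\section{Deformation spaces}

We first express \eqref{gys} locally as a pullback of one diagram over $\Z$.

\begin{const}
Let $P:=\Z[x_1,\ldots,x_r]$, and let $V$ be the deformation space of the origin in $\A^r=\Spec(P)$.
Its underlying scheme is glued from
\[
\Spec(\Z[t,x_1/t,\ldots,x_r/t])
\quad\text{and}\quad
\Spec(\Z[1/t,x_1,\ldots,x_r]).
\]
Thus $V$ is a vector bundle of rank $r$ over $\square$, with zero section $\{0\}\times \square$.
We set
\[
W:=(\Bl_\square V,E),
\qquad
T:=W\times_V \square,
\]
so that $\ul{T}=\P^{r-1}\times \P^1$.

Let $X$ be any scheme over $\A^r$, and let $Z$ be its fiber over the origin.
A subscript $X$ denotes base change along $X\to \A^r$; for example, $T_X=Z\times T$.
We fix $e\in\{0,1\}$ for the rest of the paper and consider the square
\begin{equation}
\label{square}
\begin{tikzcd}
W_{e,X}\ar[r]\ar[d]&W_X\ar[d]
\\
V_{e,X}\ar[r]&V_X.
\end{tikzcd}
\end{equation}
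Let $\delta\E(X)$ be the total fiber of the square obtained by applying a presheaf $\E$.
The functor $\E\mapsto \delta\E(X)$ is exact and preserves limits.

We call $X$ \emph{transversal} if it is Tor-independent of the origin over $\A^r$.
A regular sequence of length $r$ in a ring $A$ makes $\Spec(A)$ transversal.
\end{const}

The next lemma is standard; compare \cite[Lemma 3.5]{KST}.

\begin{lem}
\label{transversal}
If $X$ is transversal, then $X$ is Tor-independent of $V$, $W$, $V_e$, and $W_e$ over $\A^r$, and the squares \eqref{square} for $e=1,0$ are the two squares of \eqref{gys}.
\end{lem}
\begin{proof}
We may assume $X=\Spec(A)$.
Put $J:=(x_1,\ldots,x_r)$ and $I:=JA$.
Each $J^m/J^{m+1}$ is free over $P/J$, so induction gives $A\otimes_P P/J^m\simeq A/I^m$, and hence $A\otimes_P J^m\simeq I^m$.
Therefore the Rees algebra and the extended Rees algebra of $I$ are the derived base changes of those of $J$.
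This proves the claims for $W_1$ and $V$.
The log structure on the blow-up is given by $\cO(1)\to \cO$, so it is pulled back as well.
The claims for $V_1$, $V_0$, and $W_0$ are clear, since $V_1=\A^r$ and the other two are flat over the origin.

Finally, the derived pullback of the zero section along $V_X\to V$ is $Z\times \square$.
Hence over either chart of $\P^1$, the fiber coordinates of $V$ make $\ul{V_X}$ transversal.
Applying the case of $W_1$ to this scheme gives the claims for $W$.
\end{proof}

\begin{prop}
\label{local}
Let $\E$ be a Zariski sheaf.
If $\delta\E(X)=0$ for all $r$, $e$, and transversal affine $X$ in the domain of $\E$, then $\E$ admits logarithmic Gysin sequences.
\end{prop}
\begin{proof}
Given a regular immersion $Z\to X$, the total fiber of $\E$ on either square of \eqref{gys} defines a Zariski sheaf on $X$.
Cover $X$ by transversal affine opens in which $Z$ is the fiber over the origin; away from $Z$, use the constant map $1$ to $\A^1$.
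By Lemma \ref{transversal}, the sheaf vanishes on all affine opens of these, so it is zero.
\end{proof}

\begin{lem}
\label{homotopy}
Let $\E$ be a Zariski sheaf such that the natural maps give
\begin{equation}
\label{invariance}
\E(Y')\simeq \E(Y'\times \A^1),
\qquad
\E(Y'\times \A_\N)\simeq \E(Y'\times \G_m)
\end{equation}
for all $Y'$.
If $Y\to \square$ is a product over $\square-\{0\}$, then $\E(Y)\simeq \E(Y^\circ)$.
If it is also a product over $\A^1$, then $\E(Y)\simeq \E(Y_e)$.
\end{lem}
\begin{proof}
Use the Mayer-Vietoris square for the covering of $\square$ by $\A^1$ and $\square-\{0\}\simeq \A_\N$, whose intersection is $\G_m$.
\end{proof}

The families $V_X$ and $W_X$ are products over $\square-\{0\}$.
The family $T$ is a product over both charts because the vector bundle $V$ is trivial there.

\section{Motivic spectra}

In this section, we prove Theorem \ref{main}(1).
We work with noetherian separated log schemes of finite dimension, for which $\SH$ is defined in \cite{logA1}; see also Remark \ref{general}.

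We recall the definition from \cite[\S 2.5]{logA1}.
A \emph{prespectrum} over an fs log scheme $S$ is a sequence of presheaves of spectra $F_m$ on $\lSm/S$ with maps $F_m\to \Omega_{\P^1}F_{m+1}$.
Let $\SH'(S)$ consist of the prespectra for which these maps are isomorphisms and the $F_m$ are $\A^1$-invariant strict Nisnevich sheaves.
Then $\SH(S)\subset \SH'(S)$ is defined by requiring the $F_m$ to invert two classes of morphisms:
\begin{itemize}
\item the dividing covers, i.e., the surjective proper log \'etale monomorphisms,
\item the open immersions $Y^\ver\to Y$, where $Y^\ver$ is the set of points $y$ such that no proper face of $\cM_{Y,y}$ contains the image of $\cM_S$.
\end{itemize}
Both classes are stable under strict smooth base change.

For $Y\in \lSm/S$, restriction to the log schemes that are strict and smooth over $Y$ defines a functor $\rho_Y$ on prespectra.
It sends $\SH'(S)$ to the Morel-Voevodsky category $\SH(\ul{Y})$.
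A morphism $g\colon Y'\to Y$ induces a map $\rho_Y F\to \ul{g}_*\rho_{Y'}F$, whose adjoint is an isomorphism if $g$ is strict and smooth.

We use two results from \cite[\S\S 2.5, 3]{logA1}.
If $S$ is a scheme, then $\rho_S$ identifies $\SH(S)$ with the Morel-Voevodsky category.
If $i$ is a strict closed immersion with open complement $j$, then $j_\sharp j^*\to \id\to i_*i^*$ is a fiber sequence.
For ordinary schemes, we also use smooth and proper base change \cite{Ayo}, \cite[Theorem 2.4.50]{CD}.

We begin with a form of the contraction principle, cf.\ \cite{Bra}.

\begin{lem}
\label{cone}
Let $C$ be an $\N$-graded ring of finite type over $C_0$.
Let $g\colon \Spec(C)\to \Spec(C_0)$ be the projection, and let $h$ be the section defined by $C_{>0}$.
Then there are proper morphisms $a$ and $b$ with target $\Spec(C_0)$ such that
\[
h^!g^*\simeq \fib(a_*a^*\to b_*b^*).
\]
\end{lem}
\begin{proof}
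Let $a$ and $b$ be the structure morphisms of $\Proj(C[s])$ and $\Proj(C)$, where $\deg s=1$.
The open subscheme $\{s\neq 0\}$ is $\Spec(C)$, and the image of $h$ is closed in $\Proj(C[s])$.
Let $c$ be the structure morphism of the complement of this image.
Localization gives $h^!g^*\simeq \fib(a_*a^*\to c_*c^*)$.
The substitution $s\mapsto \lambda s$ with $\lambda\in \A^1$ is a deformation retraction of the complement onto $\Proj(C)$, so $c_*c^*\simeq b_*b^*$.
\end{proof}

In the next two statements, $S$ has a chart $\N$ Zariski locally, and $j\colon U\to S$ is the locus where its log structure is trivial.
For a scheme $Y$ over $\ul{S}$, we call $K\in \SH(Y)$ \emph{interior} if its pullback to the closed complement of $Y_U:=Y\times_{\ul{S}}U$ is zero.
Interior objects are stable under finite limits, pullbacks, and proper direct images.
A map between interior objects is an isomorphism as soon as it is one over $U$.

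\begin{lem}
\label{vertical}
Let $f\colon Y\to S$ be log smooth, and let $u\colon Y^\ver\to Y$ be the inclusion.
If $K\in \SH(\ul{S})$ is interior, then so is $\ul{u}_*\ul{u}^*\ul{f}^*K$.
\end{lem}
\begin{proof}
The claim is Zariski local, so we may assume that $S$ is affine with chart $\N$ and that $Y$ has the chart $\ol{\cM}_{Y,y}$ for a given point $y$ \cite[Proposition II.2.3.7]{Ogu}.
Near $y$, the generator of $\N$ maps to the product of some $m\in \ol{\cM}_{Y,y}$ and a unit.
Adjoining this unit gives a chart of $f$,
\[
\N\to Q:=\ol{\cM}_{Y,y}\oplus \Z,
\qquad
1\mapsto q:=(m,1).
\]
The torus $\T$ with character group $Q^\gp/\Z q$ acts on $Y':=S\times_{\A_\N}\A_Q$ over $S$.
The action gives a strict morphism $\psi\colon \T\times Y\to Y'$, and the composite
\[
\psi^*\Omega^1_{Y'/S}\to \Omega^1_{\T\times Y/S}\to \Omega^1_{\T\times Y/Y}
\]
is the identity of $\cO\otimes (Q^\gp/\Z q)$.
The first map is thus split injective, so $\psi$ is smooth by the Jacobian criterion \cite[Propositions 3.8, 3.12]{Kat}; cf.\ also \cite{Ols}.
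By smooth base change, the claim for $Y'$ implies the claim for $\T\times Y$, and restriction to the unit section gives it for $Y$.
We may therefore assume $Y=Y'$.

For a closed immersion $h\colon H\to \ul{Y}$, put $\Gamma_H:=h_*h^!\ul{f}^*K$.
By localization, we must show that $\Gamma_{Y-Y^\ver}$ is interior.
The set $Y-Y^\ver$ is the union of the closed subschemes $H_F$ cut out by $Q-F$, where $F$ runs over the proper faces of $Q$ containing $q$.
This finite family is closed under intersections, so by Mayer-Vietoris it suffices to treat a single $H_F$.
Choose a homomorphism $Q\to \N$ vanishing exactly on $F$.
Since $q\in F$, it makes $\cO(Y)$ a graded $\cO(S)$-algebra, whose positive part is the ideal of $H_F$.
Now $\Gamma_{H_F}$ is interior by Lemma \ref{cone}.
\end{proof}

\begin{prop}
\label{support}
For every $F\in \SH(U)$, the object $\rho_S j_\sharp F$ is interior.
\end{prop}
\begin{proof}
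Let $j_!F$ be the prespectrum that agrees with $F$ on $\lSm/U$ and vanishes on the other objects of $\lSm/S$.
On prespectra, $j_!$ is left adjoint to restriction.
Put $G:=Lj_!F$, where $L$ is the localization onto $\SH'(S)$.
One computes $L$ by iterating strict Nisnevich sheafification and the $\A^1$-singular construction termwise, and then forming $\colim_k\Omega_{\P^1}^k(-)_{m+k}$.
Each of these operations commutes with $\rho_Y$, and so does $j_!$.
Hence
\[
\rho_Y G\simeq j_{Y\sharp}\,\rho_{Y_U}F
\]
in $\SH(\ul{Y})$, where $j_Y\colon \ul{Y_U}\to \ul{Y}$ is the inclusion.
In particular, $G$ restricts to $F$ over $U$, and every $\rho_Y G$ is interior.
It remains to show $G\in \SH(S)$, for then $G\simeq j_\sharp F$ by adjunction.

Let $f\colon Y\to S$ be log smooth, and let $g\colon Y'\to Y$ be a dividing cover or the inclusion of $Y^\ver$.
We claim that $\rho_Y G\to \ul{g}_*\rho_{Y'}G$ is an isomorphism.
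This holds over $U$ because $F\in \SH(U)$, so we only need the target to be interior.
For a dividing cover, this holds because $\ul{g}$ is proper.
If $Y'=Y^\ver$, then $Y'_U\to S$ is strict and smooth.
The map of interior objects $\ul{g}^*\ul{f}^*\rho_S G\to \rho_{Y'}G$ is then an isomorphism over $U$, hence everywhere, and Lemma \ref{vertical} applies.
\end{proof}

\begin{thm}
\label{motivic}
Let $X$ be a scheme over $\A^r$, and let $\bE\in \SH(X)$.
For $p\colon Y\to X$, put $\E(Y):=\hom_{\SH(Y)}(\Sigma^\infty Y_+,p^*\bE)$.
Then $\delta\E(X)=0$.
\end{thm}
\begin{proof}
On $\lSm/Y$, the presheaf $\E$ is the zeroth term of $p^*\bE$.
Hence $\E$ is a Zariski sheaf satisfying \eqref{invariance}.
By Lemma \ref{homotopy}, we may replace $W_X\to V_X$ by $W_X^\circ\to V_X^\circ$ in \eqref{square}.

Let $\pi\colon S\to Y$ be either column of the new square.
Then $\pi$ is proper, $Y$ is a scheme, and $S$ locally has a chart $\N$.
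Let $Y'\subset Y$ and $S'\subset S$ be the preimages of the zero section.
Both have as complement the locus $U$ where the log structure of $S$ is trivial.
Write $j\colon U\to S$ and $j'\colon U\to Y$ for the inclusions, and $F$ for the pullback of $\bE$ to $U$.
The natural map
\[
j'_\sharp F\to \pi_*j_\sharp F\simeq \ul{\pi}_*\rho_S j_\sharp F
\]
is an isomorphism over $U$.
Both sides vanish on $Y'$, the right side by Proposition \ref{support} and proper base change.
So the map is an isomorphism, and the localization sequences on $Y$ and $S$ give
\[
\fib(\E(Y)\to \E(S))\simeq \fib(\E(Y')\to \E(S')).
\]
Thus $\delta\E(X)$ is the total fiber of $\E$ on the square
\[
\begin{tikzcd}
Z\times T_e\ar[r]\ar[d]&Z\times T^\circ\ar[d]
\\
Z\times\{e\}\ar[r]&Z\times \A^1.
\end{tikzcd}
\]
Since $T^\circ\simeq T_e\times \A^1$, the presheaf $\E$ inverts both horizontal arrows.
\end{proof}

\begin{rmk}
\label{general}
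Theorem \ref{motivic} does not assume transversality, so it passes to filtered colimits of finitely generated $P$-algebras.
Hence Theorem \ref{main}(1) holds for arbitrary schemes when $\E$ is extended by continuity and Zariski descent.
\end{rmk}

\section{Kummer \'etale cohomology}

The same excision proves Theorem \ref{main}(2).
We may assume that $n$ is a power of a prime $\ell$.
For an fs log scheme $Y$, put $K_Y:=R\varepsilon_*\Z/n$, where $\varepsilon\colon Y_\ket\to \ul{Y}_\et$ is the projection.
The stalk at a geometric point $y$ is, functorially, the cohomology of the log inertia group:
\[
K_{Y,y}\simeq R\Gamma\big(\Hom(\ol{\cM}_{Y,y}^\gp,\widehat{\Z}'(1)),\Z/n\big).
\]
Here $\widehat{\Z}'(1)$ is the limit of the groups $\mu_m$ for $m$ invertible at $y$; see \cite[\S 4]{Nak} and \cite[\S\S 4, 5]{Ill}.
We read off three consequences.
\begin{enumerate}
\item[(a)] The formation of $K_Y$ commutes with strict base change.
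\item[(b)] In characteristic $\ell$, we have $K_Y\simeq \Z/n$.
\item[(c)] Over an algebraically closed field of characteristic different from $\ell$, we have $K_{Y\times Y'}\simeq K_Y\boxtimes K_{Y'}$, and $K_{\A_\N}$ is the derived direct image of $\Z/n$ from $\G_m$, since $\widehat{\Z}'(1)$ is the tame inertia group at $0$.
Hence $R\Gamma_\ket(-,\Z/n)$ satisfies \eqref{invariance} on log schemes of finite type, by the K\"unneth formula \cite[Th.\ finitude, 1.11]{Del}.
\end{enumerate}

\begin{thm}
\label{kummer}
For $\E:=R\Gamma_\ket(-,\Z/n)$ and every scheme $X$ over $\A^r$, we have $\delta\E(X)=0$.
\end{thm}
\begin{proof}
Consider $\pi\colon W_X\to V_X$.
The fiber of $K_{V_X}\to R\ul{\pi}_*K_{W_X}$ is supported on $Z\times \P^1$.
By (a) and proper base change, its restriction there is the analogous fiber for $Z\times T\to Z\times \square$.
The same holds over $e$.
It therefore suffices to show
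\[
\E(Z\times Y)\simeq \E(Z\times Y_e)
\quad\text{for } Y=\square,\,T.
\]
As $Y$ is proper over $\Z$, (a) and proper base change reduce this to $Z=\Spec(k)$ with $k$ an algebraically closed field.
If $\ell$ is invertible in $k$, use (c) and Lemma \ref{homotopy}.
Otherwise (b) lets us forget the log structures.
Then $\ul{Y}=\ul{Y_e}\times \P^1$, and $R\Gamma_\et(\P^1_k,\Z/n)=\Z/n$ by the Artin-Schreier sequence, so proper base change finishes the proof.
\end{proof}

\section{Hochschild homology}

In this section, we compute the case of Hodge cohomology and deduce the cases of $\HH$ and $\THH$ from it.
For a log scheme $Y$ over a ring $R$, put
\[
\Hdg_R^j(Y):=R\Gamma_\Zar(Y,\L\Omega^j_{Y/R}),
\]
where $\L\Omega^j$ is the $j$th derived exterior power of Gabber's cotangent complex $\L$.
The complex $\L$ has transitivity sequences, commutes with derived base change, and equals $\Omega^1$ for $\A^a\times \A_{\N^b}$; see \cite[\S 2.7]{BLPO2}.

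Let $v\colon \ul{V}\to \P^1$ and $w\colon \ul{W}\to \P^1$ be the projections, and put
\[
C^j:=\cofib(Rv_*\Omega^j_{V/\square}\to Rw_*\Omega^j_{W/\square}).
\]

\begin{lem}
\label{forms}
We have $C^j=0$ for $j\neq r$, and $C^r\simeq \cO_{\P^1}[1-r]$.
\end{lem}
\begin{proof}
If $r=0$, then $W$ is empty and the claim is clear.
Otherwise write $\ul{V}=\Spec(\Sym \cF)$, so that $\Omega^1_{V/\square}=v^*\cF$.
Let $z_1,\ldots,z_r$ be a local basis of $\cF$.
On the chart of $W$ with coordinates $z_1$ and $y_i:=z_i/z_1$ for $i>1$, the forms
\[
\frac{dz_1}{z_1}=d\log z_1,
\qquad
\frac{dz_i}{z_1}=dy_i+y_i\,d\log z_1
\]
are a basis of $\Omega^1_{W/\square}$.
Hence
\[
\Omega^j_{W/\square}=w^*(\Lambda^j\cF)\otimes \cO(jE).
\]
The scheme $\ul{W}$ is the relative spectrum of $\bigoplus_{m\geq 0}\cO(m)$ over the projective bundle $b\colon \Proj(\Sym\cF)\to \P^1$, and $\cO(jE)$ corresponds to the module $\bigoplus_{m\geq -j}\cO(m)$.
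The summands with $m\geq 0$ account exactly for $Rv_*\Omega^j_{V/\square}=\Lambda^j\cF\otimes\Sym \cF$.
Thus
\[
C^j\simeq \Lambda^j\cF\otimes \bigoplus_{-j\leq m<0}Rb_*\cO(m).
\]
Now use $Rb_*\cO(m)=0$ for $-r<m<0$ and $Rb_*\cO(-r)\simeq (\Lambda^r\cF)^{-1}[1-r]$.
\end{proof}

\begin{thm}
\label{hodge}
Let $A$ be an $R$-algebra, and suppose that $X=\Spec(A)$ is transversal.
Then $\delta\Hdg^j_R(X)=0$ for all $j$.
\end{thm}
\begin{proof}
First let $R=\Z$ and $X=\A^r$.
Since $\Omega^1_\square\simeq \cO(-1)$, there are compatible exact sequences
\[
0\to \cO(-1)\otimes \Omega^{j-1}_{Y/\square}\to \Omega^j_{Y/\Z}\to \Omega^j_{Y/\square}\to 0
\]
for $Y=V,W$.
By Lemma \ref{forms}, $\cO(-1)\otimes C^{j-1}$ has no cohomology on $\P^1$.
Hence the cofiber of $\Hdg^j_\Z(V)\to \Hdg^j_\Z(W)$ is $R\Gamma(\P^1,C^j)$.
Since $v$ and $w$ are flat, the cofiber of $\Hdg^j_\Z(V_e)\to \Hdg^j_\Z(W_e)$ is the derived fiber of $C^j$ at $e$.
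Restriction from the former to the latter is an isomorphism, because $C^j$ is zero or a shift of $\cO$.
Thus $\delta\Hdg_\Z^j(\A^r)=0$.

In general, transitivity gives a finite filtration on $\delta\Hdg^j_R(X)$ with graded pieces
\begin{equation}
\label{graded}
\L\Omega^i_{A/R}\otimes_A \delta\Hdg_A^{j-i}(X),
\qquad 0\leq i\leq j.
\end{equation}
Applied to $\Z\to P$, this shows $\delta\Hdg_P^j(\A^r)=0$ by induction on $j$.
Lemma \ref{transversal} and base change then give
\[
\delta\Hdg_A^j(X)\simeq A\otimes_P\delta\Hdg_P^j(\A^r)=0.
\]
So all the terms \eqref{graded} vanish.
\end{proof}

The Zariski sheaves $\HH(-/R)$ and $\THH$ take connective values on affine log schemes with a chart.
The sheaf $\HH(-/R)$ has the complete HKR filtration, with graded pieces $\Hdg^j_R[j]$ for $j\geq 0$.
For quasi-compact separated $Y$, we have
\[
\THH(Y)\otimes_{\THH(\Z)}\Z\simeq \HH(Y/\Z).
\]
See \cite[Theorem 1.1]{BLPO}, \cite[\S 3]{BLPO2}, and, for the globalization, \cite[\S 8.3]{BPO2}.

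\begin{cor}
\label{hochschild}
For $X$ as in Theorem \ref{hodge}, we have $\delta\E(X)=0$ if $\E$ is one of $\HH(-/R)$, $\HC^-(-/R)$, $\HP(-/R)$, $\THH$, $\TC^-$, $\TP$, and $\TC$.
\end{cor}
\begin{proof}
For $\HH(-/R)$, apply Theorem \ref{hodge} to the graded pieces of the HKR filtration.
The $\THH(\Z)$-module $M:=\delta\THH(X)$ therefore satisfies $M\otimes_{\THH(\Z)}\Z=0$.
Finite affine coverings show that $M$ is bounded below.
Since $\pi_0\THH(\Z)=\Z$, a lowest nonzero homotopy group of $M$ would survive in the tensor product.
Hence $M=0$.
The remaining theories are obtained from these two by exact functors of spectra with $S^1$-action or of cyclotomic spectra.
\end{proof}

\section{Prismatic cohomology}

Finally, we deduce Theorem \ref{main}(6) from Theorem \ref{hodge}.
An integral log ring is \emph{log quasi-syntomic} if it is $p$-complete with bounded $p^\infty$-torsion and its cotangent complex over $\Z_p$ has $p$-complete Tor amplitude in $[-1,0]$.
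Sheaves on such log rings are evaluated on a log scheme through its $p$-completion.

Let $\cN^j$ be the log quasi-syntomic sheaf whose value on log quasi-regular semiperfectoid log rings is $\pi_{2j}\THH(-;\Z_p)$.
It vanishes for $j<0$.
We need the following parts of the construction in \cite[\S 1.5, Theorem 1.8, \S 7]{BLPO2}, which follows \cite[\S 7]{BMS}.
\begin{enumerate}
\item[(a)] The Nygaard filtration on $\cPrism\{d\}$ is complete with graded pieces $\cN^j$ for $j\geq 0$, and
\[
\Z_p(d)=\fib(\varphi-\mathrm{can}\colon \Fil_\rN^{\geq d}\cPrism\{d\}\to \cPrism\{d\}).
\]
\item[(b)] On algebras over a perfectoid ring $R$, there are natural fiber sequences
\[
\cN^{j-1}\to \cN^j\to (\Hdg^j_R)^\wedge_p[-j].
\]
They are obtained by applying $\pi_{2j}$ locally to the cofiber sequence of locally even theories $\THH(-;\Z_p)[2]\to \THH(-;\Z_p)\to \HH(-/R;\Z_p)$.
\end{enumerate}

\begin{thm}
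\label{prism}
Let $X$ be a transversal noetherian affine scheme with quasi-syntomic $p$-completion.
Then the terms of \eqref{square} have log quasi-syntomic $p$-completions, and $\delta\E(X)=0$ if $\E$ is one of $\cN^j$, $\cPrism\{d\}$, and $\Z_p(d)$.
\end{thm}
\begin{proof}
Let $Y$ be one of $V$, $W$, $V_e$, and $W_e$.
Then $\L_{Y/\A^r}$ is the cofiber of a map of vector bundles, so $\L_{Y_X/X}$ has Tor amplitude in $[-1,0]$ by Lemma \ref{transversal}.
Since $Y_X$ is noetherian, its $p^\infty$-torsion is bounded.
The first claim follows by transitivity.

Put $R:=\Z[p^{1/p^\infty}]$ and $X^m:=X\times \Spec(R^{\otimes (m+1)})$.
The ring $R^\wedge_p$ is perfectoid and is a quasi-syntomic cover of $\Z_p$, so descent gives
\[
\delta\cN^j(X)\simeq \lim_{[m]\in \Delta}\delta\cN^j(X^m).
\]
Each $X^m$ is an $R$-scheme, and it is transversal because it is flat over $X$.
The $p$-completion of $\Hdg_R^j$ is unchanged by $p$-completing the rings involved.
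Hence Theorem \ref{hodge}, (b), and induction on $j$ show $\delta\cN^j(X^m)=0$.
It follows that $\delta\cN^j(X)=0$, and (a) gives the other cases.
\end{proof}

\end{document}
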